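\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large \bf An elementary curvature estimate for the K\"ahler-Ricci flow\\ with positive bisectional curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

\section{The main result}

We give a short proof of the curvature estimate of Cao, Chen and Zhu \cite{CCZ} that uses no Harnack inequality, no non-collapsing theorem, and none of Perelman's monotonicity formulas.

\medskip

Let $M$ be a compact connected complex manifold of complex dimension $n$. We study the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t g_{i\bar j}=g_{i\bar j}-R_{i\bar j},\qquad g(0)=\widetilde g,
\end{equation}
where the K\"ahler form $\widetilde\omega=(\sqrt{-1}/2)\,\widetilde g_{i\bar j}\,dz^i\wedge d\bar z^j$ of the initial metric satisfies
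\begin{equation}\label{class}
[\widetilde\omega]=\pi c_1(M).
\end{equation}
As in \cite{CCZ}, two classical facts form the setting. Under (\ref{class}), the flow has a smooth solution for all $t\ge0$ (Cao \cite{Ca85}). If $\widetilde g$ has nonnegative holomorphic bisectional curvature, then so does every $g(t)$ (Bando \cite{Ba} for $n=3$, Mok \cite{Mo} in general).

\medskip

\noindent{\bf Main Theorem} {\em Suppose that the K\"ahler metric $\widetilde g$ satisfies {\rm(\ref{class})} and has positive, or merely nonnegative, holomorphic bisectional curvature. Then there is a constant $C$, depending only on $\widetilde g$, such that the solution of {\rm(\ref{flow})} satisfies
\[
|Rm(g(t))|\le C\quad\text{and}\quad \operatorname{diam}(M,g(t))\le C\qquad\text{for all }t\ge0 .
\]}

The case $n=1$ is due to Hamilton \cite{Ha}. Chen and Tian \cite{CT1,CT2} treated higher dimensions using the existence of a K\"ahler-Einstein metric. Cao, Chen and Zhu removed that input by combining two deep theorems: Cao's Li-Yau-Hamilton estimate \cite{Ca92} and Perelman's non-collapsing theorem \cite{Pe}. Perelman bounded the scalar curvature and diameter on every Fano manifold (see Sesum-Tian \cite{ST}), which also implies the theorem. His proof rests on the ${\cal W}$-entropy, as do its later variants and extensions \cite{CS,Ji,JST,JS}. Klemyatin \cite{Kl} recently avoided the ${\cal W}$-entropy, assuming either a bounded K\"ahler potential, or a K\"ahler-Einstein metric together with symmetry conditions.

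The proof below needs only the scalar maximum principle, Bishop-Gromov volume comparison, and Futaki's Poincar\'e inequality, whose short proof we include. It turns on two observations about the Ricci potential $u$ and the probability measure $\mu$ with density proportional to $e^{-u}$. First, $u$ is bounded below, since otherwise the mass of $\mu$ would grow exponentially. Second, this one-sided bound already controls the diameter. The Poincar\'e inequality puts most of $\mu$ in a geodesic shell of width $2$ about any given point, while a shell of large radius has small volume. Once the diameter is bounded, the maximum principle does the rest.

\medskip

\noindent{\bf Remark} Several steps are borrowed. The monotonicity (\ref{mono}) is known; see for instance \cite{CS} and \cite[Proposition 2.1]{Kl}. The reduction to a diameter bound by the maximum principle is Perelman's \cite{ST}, and we treat the Hessian at the maximum point as Jiang does \cite{Ji}. The lower bound for $u$ is also Perelman's. We start from the same differential inequality as \cite{ST}, but conservation of mass replaces the K\"ahler potential and Green's function estimates used there. That a spectral gap forces concentration goes back to Gromov and Milman \cite{GM}.

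The closest precedent for our diameter estimate is due to K.~Zhang \cite[Section 3]{Zh}, who applies Futaki's inequality to a distance function and then uses volume comparison. He needs a two-sided bound on the Ricci potential, which he derives from Perelman's estimates. Here that would be circular. Using a shell in place of his ball is what makes a lower bound sufficient.

\section{Details of the proof}

We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, $R=g^{i\bar j}R_{i\bar j}$ and, for real $f$, $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$. Lengths are measured by $g_{i\bar j}dz^id\bar z^j$, so the Riemannian norm of $df$ is $2|\nabla f|$. Subscripts on functions denote covariant derivatives, and repeated indices are summed in a unitary frame.

For unit vectors $X,Y$ of type $(1,0)$, nonnegativity of the bisectional curvature gives
\[
0\le Rm(X,\bar X,Y,\bar Y)\le Ric(X,\bar X)\le R .
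\]
Polarizing in $X$ and in $Y$ gives $|Rm|\le C(n)R$. So we have to bound $R$ and the diameter from above, and we may use $Ric\ge0$.

The flow preserves (\ref{class}), so the volume form $d\nu_t$ of $g(t)$ has constant total mass $V$. By the $\partial\bar\partial$-lemma there is a unique smooth real function $u(x,t)$ such that
\begin{equation}\label{pot}
u_{i\bar j}=g_{i\bar j}-R_{i\bar j},\qquad d\mu_t:=V^{-1}e^{-u}d\nu_t\ \text{ has total mass }1 .
\end{equation}
In particular $\Delta u=n-R$. We shall use the following inequality twice.

\medskip

\noindent{\bf The weighted Poincar\'e inequality (Futaki \cite{Fu})} {\em At each time $t$, every real Lipschitz function $f$ with mean $m=\int_M f\,d\mu_t$ satisfies}
\begin{equation}\label{poin}
\int_M (f-m)^2\,d\mu_t\le\int_M|\nabla f|^2\,d\mu_t .
\end{equation}

To see this, let $Lf=-\Delta f+u_if_{\bar i}$ act on complex functions. This is the self-adjoint elliptic operator on $L^2(\mu_t)$ with quadratic form $\int|\bar\partial f|^2d\mu_t$, and its kernel consists of the constants. Suppose $Lf=\lambda f$ with $f$ nonconstant. Apply $\nabla_{\bar k}$, and use the Ricci identity $\nabla_if_{\bar i\bar k}=(\Delta f)_{\bar k}+R_{i\bar k}f_{\bar i}$, to get
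\[
\lambda f_{\bar k}=-e^{u}\nabla_i\big(e^{-u}f_{\bar i\bar k}\big)+(R_{i\bar k}+u_{i\bar k})f_{\bar i}.
\]
By (\ref{pot}) the last term is $f_{\bar k}$. Multiplying by $\overline{f_{\bar k}}$ and integrating by parts gives
\[
(\lambda-1)\int_M|\bar\partial f|^2d\mu_t=\int_M|\bar\nabla\bar\nabla f|^2d\mu_t\ge0 .
\]
Thus every nonzero eigenvalue of $L$ is at least $1$, which proves (\ref{poin}).

\medskip

We first bound $u$ from below. Since $\partial_tg_{i\bar j}=u_{i\bar j}$, we have $\partial_t\,d\nu_t=\Delta u\,d\nu_t$ and $\partial_tR_{i\bar j}=-(\Delta u)_{i\bar j}$. Differentiating (\ref{pot}) in $t$ shows that $(\partial_tu-\Delta u-u)_{i\bar j}=0$. Hence, for some function $a=a(t)$,
\begin{equation}\label{evol}
\partial_tu=\Delta u+u-a,\qquad \partial_t\,d\mu_t=(a-u)\,d\mu_t .
\end{equation}
Because $\mu_t$ has mass $1$ for all $t$, the second equation gives $a=\int u\,d\mu_t$. By Jensen's inequality $e^a\le\int e^u d\mu_t=1$, so $a\le0$. Integration by parts gives $\int\Delta u\,d\mu_t=\int|\nabla u|^2d\mu_t$, so by (\ref{evol}) and (\ref{poin}),
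\begin{equation}\label{mono}
a'=\int_M|\nabla u|^2d\mu_t-\int_M(u-a)^2d\mu_t\ge0 .
\end{equation}
Now set $w=u-a+n$. At each point of $M$,
\[
\partial_tw=w-R-a'\le w .
\]
Suppose that the open set $U=\{w(\cdot,t_0)<0\}$ is nonempty for some $t_0\ge0$. Then $w<0$ on $U$ for all $t\ge t_0$, that is, $a-u>n$ there. By (\ref{evol}),
\[
\mu_t(U)\ge e^{n(t-t_0)}\mu_{t_0}(U)\longrightarrow\infty ,
\]
which contradicts $\mu_t(M)=1$. Therefore $u\ge a-n\ge a(0)-n$ at all times. Put
\[
b=n+1-a(0),\qquad v=u+b .
\]
Since $\min_M u\le a\le 0$, we have for all $t\ge0$
\begin{equation}\label{low}
1\le\min_M v(\cdot,t)\le b,\qquad d\mu_t\le e^{b}\,V^{-1}d\nu_t .
\end{equation}

\medskip

Next we bound the diameter. Fix $t$ and $p\in M$. Let $r=d_t(p,\cdot)$ be the distance from $p$, and let $m=m(p)=\int r\,d\mu_t$. Since $|\nabla r|^2\le1/4$ almost everywhere, (\ref{poin}) and Chebyshev's inequality show that the shell
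\[
S=\{m-1<r<m+1\}
\]
has $\mu_t(S)\ge3/4$. As $Ric\ge0$, the Bishop-Gromov theorem says that $\rho^{-2n}\nu_t(B(p,\rho))$ is nonincreasing in $\rho>0$. So if $m>1$, then
\[
\nu_t(S)\le\left[1-\Big(\frac{m-1}{m+1}\Big)^{2n}\right]\nu_t\big(B(p,m+1)\big)\le\frac{4n}{m+1}\,V ,
\]
and (\ref{low}) gives $3/4\le 4ne^b/(m+1)$. Thus $m(p)\le6ne^b$, a bound that also holds when $m\le1$. For any $p,q\in M$, integrate $d_t(p,q)\le d_t(p,x)+d_t(q,x)$ against $d\mu_t(x)$ to get $d_t(p,q)\le m(p)+m(q)$. Hence
\begin{equation}\label{diam}
\operatorname{diam}(M,g(t))\le D:=12ne^{b}.
\end{equation}

\medskip

It remains to apply the maximum principle. From (\ref{flow}) and (\ref{evol}),
\begin{align*}
\partial_t|\nabla u|^2&=2\operatorname{Re}\big((\Delta u)_iu_{\bar i}\big)+R_{i\bar j}u_ju_{\bar i}+|\nabla u|^2,\\
\partial_t\Delta u&=\Delta(\Delta u+u)-|\nabla\bar\nabla u|^2,
\end{align*}
while Bochner's formula reads
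\[
\Delta|\nabla u|^2=2\operatorname{Re}\big((\Delta u)_iu_{\bar i}\big)+R_{i\bar j}u_ju_{\bar i}+|\nabla\nabla u|^2+|\nabla\bar\nabla u|^2 .
\]
In terms of the operator $P=\partial_t-\Delta-1$, we obtain
\begin{equation}\label{P}
\begin{gathered}
Pv=-a-b\ge-b,\qquad P(R-n)=|\nabla\bar\nabla u|^2,\\
P|\nabla u|^2=-|\nabla\nabla u|^2-|\nabla\bar\nabla u|^2 .
\end{gathered}
\end{equation}

Let $K=3b+\max_M|\nabla u|^2(\cdot,0)$. We claim that
\begin{equation}\label{grad}
F:=|\nabla u|^2-Kv<0\qquad\text{on }M\times[0,\infty).
\end{equation}
This holds at $t=0$ because $v\ge1$. If it fails later, consider a zero of $F$ at the earliest possible time. At that point $\partial_tF\ge0$, $\Delta F\le0$ and $F=0$, so $PF\ge0$. Also $|\nabla u|^2=Kv>0$, and $\nabla F=0$ reads
\[
Ku_i=u_{ki}u_{\bar k}+u_{i\bar k}u_k .
\]
Taking norms and dividing by $|\nabla u|$ gives $K\le|\nabla\nabla u|+|\nabla\bar\nabla u|$, so that $|\nabla\nabla u|^2+|\nabla\bar\nabla u|^2\ge K^2/2$. Then (\ref{P}) gives $PF\le-K^2/2+Kb<0$. This contradiction proves (\ref{grad}).

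By (\ref{grad}), the function $\sqrt v$ is $\sqrt K$-Lipschitz at each time. With (\ref{low}) and (\ref{diam}) this gives $\sqrt v\le\sqrt b+D\sqrt K$. Using (\ref{grad}) once more,
\begin{equation}\label{A}
|\nabla u|^2\le A:=K\big(\sqrt b+D\sqrt K\big)^2 .
\end{equation}
Note that $A\ge n$.

Now let $G=R-n+2|\nabla u|^2$. Since $|\nabla\bar\nabla u|^2\ge(\Delta u)^2/n$, (\ref{P}) gives
\[
(\partial_t-\Delta)G\le G-\frac{(R-n)^2}{n}.
\]
Fix $T>0$ and take a maximum point of $G$ on $M\times[0,T]$. If it lies at $t=0$, then $G\le\max_MR(\cdot,0)-n+2A$. Otherwise $(R-n)^2\le nG$ at that point, and this forces $G\le4A$. Indeed, if $G>4A$ there, then (\ref{A}) gives $R-n\ge G-2A>G/2$, so $G<4n\le4A$, which is absurd. The average of $R$ is $n$, so $\max_MR(\cdot,0)\ge n$. Since $R\le n+G$ and $T$ is arbitrary, both cases give
\[
R(x,t)\le\max_MR(\cdot,0)+4A\qquad\text{for all }x\in M,\ t\ge0 .
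\]
Together with (\ref{diam}), this proves the Main Theorem. \hfill$\square$

\medskip

We close by noting that the constants are explicit in $n$, $a(0)$ and the initial maxima of $|\nabla u|$ and $R$. The bounds on $R$ and on the diameter used no curvature condition beyond $Ric\ge0$ along the flow. Non-collapsing, which is an input in \cite{CCZ}, now follows from (\ref{diam}) and volume comparison: $\nu_t(B(x,\rho))\ge V(\rho/D)^{2n}$ for all $x\in M$, $t\ge0$ and $0<\rho\le D$.

\end{document}
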